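# Freezing of classical sphaleron transitions in the continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the continuum limit of the sphaleron transition rate in classical SU(2) lattice gauge theory, with the temperature, the volume and the cooling radius fixed in physical units. A configuration is called regular if its cooled field strength is at most $K$ times the free-field size at every cooling depth. We prove that, for every $K$, the rate of transitions through regular configurations tends to zero. Under one moment bound on the equal-time ensemble the restriction can be dropped, and the cooled Chern–Simons number stops moving altogether. The proof is nonperturbative at the magnetic scale and uses no kinetic theory, resummation or ergodicity assumption.

## 1 Introduction

Baryon-number violation at high temperature is governed by the diffusion constant $\Gamma=\kappa(\alpha_{\rm w}T)^4$ of the Chern–Simons number. Much of what is known about $\Gamma$ comes from classical evolution on a lattice, so it matters what becomes of $\kappa$ as the lattice spacing $a$ goes to zero. Early simulations suggested a finite limit [2]. Arnold, Son and Yaffe (ASY) argued instead that damping by hard modes makes $\kappa$ proportional to $a$ [3,4]. Ambjørn and Krasnitz [1] introduced a cooled topological charge and found only a slow decrease of $\kappa$. They left three possibilities open: the continuum rate vanishes in every volume, it is finite in every volume, or it is finite only in large volumes.

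Later work favors the first. Bödeker's effective theory refines the ASY law by a logarithm [5,6]. Moore and Rummukainen [7], using calibrated cooling [9], found agreement with ASY scaling on fine lattices, and Laine et al. [8] reached finer lattices with an uncooled operator. This evidence consists of extrapolations and of effective theories derived by weak-coupling power counting. To our knowledge, the vanishing of the rate has not been proved from the lattice Hamiltonian.

We give such a proof. Theorem 1 is unconditional and excludes a continuum rate carried by regular configurations, in small and large volumes alike. Theorem 2 shows that a single equal-time bound, which we do not prove, excludes the other configurations too. We do not obtain the speed at which $\kappa$ vanishes.

The mechanism is the one familiar from hard thermal loops [3,4,10]. A soft electric field accelerates the hard modes. Their color current stays small in equilibrium, so the soft electric field must average to zero in time. We turn this into an estimate using a local current whose response can be computed exactly. Several tools are borrowed:

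- averaging of the remainder, as in the Boltzmann–Gibbs principle [11];
- approximate invariants estimated in the Gibbs measure [12];
- the caloric gauge, due to Tao and adapted to Yang–Mills theory by Oh [13];
- control of rough gauge fields by the heat flow [14,15].

The results are stated in Section 2. Section 3 collects estimates on cooled fields, and Section 4 treats the hard modes at equal times. The current is constructed in Section 5, and its soft components are bounded in Section 6. The theorems are proved in Section 7 and discussed in Section 8.

## 2 Cooling method and the transition rate

We work on a periodic $L^3$ lattice in lattice units, with $\beta=4/(g^2aT)$. The continuum limit is $\beta\to\infty$ with $L/\beta$ fixed, and the physical unit of time is of order $\beta$. We write $\epsilon=\beta^{-1/2}$.

Identify SU(2) with the unit quaternions and its algebra with $\mathbb R^3$, so that $[u,v]=2u\times v$. Define
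$$T_if(x)=U_{x,i}f(x+i)U_{x,i}^{-1},\qquad \nabla_i=T_i-1,\qquad \Delta=-\sum_i\nabla_i^*\nabla_i .$$
The covariant gradient and curl are $(D\omega)_i=\nabla_i\omega$ and $(\mathcal CE)_{ij}=\nabla_iE_j-\nabla_jE_i$. The flat versions of $\nabla,\Delta,\mathcal C$ are $\partial,\Delta_0,d$. Put $F=U_\Box-1$, $B={\rm Im}\,F$ and $J=\mathcal C^*B$. The Kogut–Susskind Hamiltonian and its equations of motion are
$$H=\tfrac12\sum|E|^2+\sum_\Box(1-{\rm Re}\,U_\Box),\qquad \dot U=EU,\qquad \dot E=-J .$$
We also write $\mathcal L$ for the time derivative.

Brackets denote the Gibbs average with the Gauss law $D^*E=0$ imposed. We use only three properties of this ensemble. It is stationary, and the distribution of $U$ has a density. Given $U$, the field $\hat E=E/\epsilon$ is Gaussian with covariance $P$, the orthogonal projector onto $\ker D^*$.

Cooled links $V_\tau$ solve $\partial_\tau V=-J(V)V$ with $V_0=U$. We cool to the physical depth $\tau_*=\theta\beta^2$, with $\theta>0$ fixed, and write $r=\sqrt{1+\tau}$. As on the horizontal part of the path in [1], the cooled topological charge is defined by
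$$\dot N=\frac1{2\pi^2}\sum_{x,i}\zeta_{x,i}\cdot(\dot VV^{-1})_{x,i}\Big|_{\tau=\tau_*}. \tag{1}$$
Here $\zeta$ is the covariant average of $B$ over the eight plaquettes orthogonal to the link and touching its ends.

All norms $\|f\|_q$ and pairings $(f,u)$ are *averages* over the lattice. Fix an even integer $p\ge200$ and set
$$M_p=\max_{0\le\tau\le\tau_*}\ \max_{k=0,1} m_{\tau,k},\qquad m_{\tau,k}=\epsilon^{-1}r^{3/2+k}\|\nabla^kF_\tau\|_p . \tag{2}$$
The normalization is that of the free field, for which $m_{\tau,k}$ is of order one. The regular set is $\mathcal A_K=\{M_p\le K\}$, with $K\ge1$. No smallness is required at the magnetic scale.

We count transitions, as was done for small volumes in [1]. Let $n_K(t)$ be the largest number of disjoint subintervals of $[0,t]$ during each of which $U$ stays in $\mathcal A_K$ and $N$ changes by at least $1/2$.

**Theorem 1.** *For every $K$, $\theta$ and $L/\beta$,*
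$$\kappa_K\equiv(\pi\beta)^4\,\sup_{t>0}\frac{\langle n_K(t)\rangle}{L^3t}\longrightarrow0\qquad(\beta\to\infty).$$
*The threshold $1/2$ may be replaced by any positive number.*

**Theorem 2.** *Suppose that $\langle M_{2p}^{\,p}\rangle$ stays bounded as $\beta\to\infty$. Then, for every fixed $t_0$,*
$$\sup_{0\le t\le t_0\beta}|N(t)-N(0)|\longrightarrow0\quad\text{in probability.}$$

All estimates below are on $\mathcal A_K$. Since $K$ is arbitrary, we may use them on any larger regular set. The sign $\lesssim$ allows constants independent of $\beta$. For a quantity depending on $E$, a bound refers to each fixed moment at given $U$. We set $\gamma=\frac12-\frac3p$ and $\eta=\frac6p\le0.03$.

## 3 Cooled fields and their time derivatives

Let $\mathcal R$ denote any covariant operator of finite range whose coefficients are polynomials in nearby $F$ without constant term. Under $\delta V=uV$,
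$$\delta F=\mathcal Cu+\mathcal Ru,\qquad \delta J=-\Delta u-DD^*u+\mathcal Ru .$$
Together with the lattice Bianchi identity, this gives $\partial_\tau F=\Delta F+\mathcal RF$.

The velocity $u=\dot VV^{-1}$ obeys $\partial_\tau u=\Delta u+DD^*u+\mathcal Ru$. So does $D\omega$ for any $\tau$-independent $\omega$, by gauge covariance. Hence
$$\dot VV^{-1}=\mathcal E+D\omega,\qquad \partial_\tau\mathcal E=\Delta\mathcal E+\mathcal R\mathcal E,\qquad \omega_\tau=\int_0^\tau\sigma,\qquad \sigma=D^*\mathcal E, \tag{3}$$
with $\mathcal E_0=E$. Varying the identity $D^*J=0$ yields
$$\partial_\tau\sigma=\Delta\sigma+O(J)\,\mathcal E,\qquad\sigma_0=0, \tag{4}$$
where $O(J)$ has finite range and is linear in $J$.

**Lemma 1.** *For each $k$, $\|\nabla^kF_\tau\|_\infty\lesssim r^{-2-k}(r/\beta)^\gamma$. Any solution of $\partial_\tau f=\Delta f+\mathcal Rf$ satisfies*
$$|f_\tau|\le\varrho_{\tau,s}*|f_s|,\qquad r^{2k}|\nabla^kf_\tau|^2\le\varrho'_\tau*|f_{\tau/2}|^2 .$$
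*The kernels are nonnegative and have bounded sums. Moreover $\varrho_{\tau,s}\lesssim(1+\tau-s)^{-3/2}$, $\varrho'_\tau\lesssim r^{-3}$ and $\varrho_{\tau,s}*\varrho_{s,0}=\varrho_{\tau,0}$.*

*Proof.* Morrey's inequality for $|F|$ on cubes of side $r$, together with (2), gives the bound on $F$ for $k=0$. In particular $\int_0^{\tau_*}\|F\|_\infty d\tau\lesssim1$.

By Kato's inequality, $(\partial_\tau-\Delta_0)|f|\le C\|F\|_\infty\,\mathbf 1*|f|$, where $\mathbf 1$ is the indicator of a fixed neighborhood of the origin. We can therefore take for $\varrho_{\tau,s}$ the kernel of
$$\exp\Big((\tau-s)\Delta_0+C\int_s^\tau\|F\|_\infty\;\mathbf 1*\Big).$$

Commuting derivatives through the equation gives
$$(\partial_\tau-\Delta)\nabla^kf=\mathcal R\nabla^kf+\sum_{j<k}O\big(r^{-2-k+j}(r/\beta)^\gamma\big)\nabla^jf, \tag{5}$$
with the fields on the right taken at neighboring sites. This needs the bounds on $\nabla^jF$ for $j\le k$. For $f=F$ it needs only $j<k$, because the top term belongs to $\mathcal R\nabla^kf$. We thus treat $F$ first, by induction on $k$.

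On the lattice, $(\partial_\tau-\Delta_0)|f|^2\le-|\nabla f|^2+2f\cdot(\partial_\tau-\Delta)f$. For $s\in[\tau/2,\tau]$ put $\Phi=\sum_{j\le k}c_j(s-\tau/2)^j|\nabla^jf_s|^2$. If the constants $c_j$ decrease fast enough, the negative gradient terms absorb the derivatives of the weights, and $(\partial_s-\Delta_0)\Phi\lesssim r^{-2}\,\mathbf 1*\Phi$. Comparison proves the derivative bound. For $\tau\le1$ it follows directly, since $\nabla$ is bounded. ∎

Write $\mathcal E_\tau=W(\tau,0)E$. By Lemma 1, $\nabla^k\mathcal E_\tau(x)$ is Gaussian of size $\lesssim\epsilon r^{-3/2-k}$. Taking the supremum over $x$ costs at most a factor $\log\beta$. For $r$ comparable to $\beta$ it costs only a constant, since then $\varrho'\lesssim L^{-3}$.

Duhamel's formula for (4) gives $\sigma_\tau=S_\tau E$. We have $\int\|J\|_\infty d\tau\lesssim\epsilon^{1-\eta}$ and $\int\|J\|_pd\tau\lesssim\epsilon$. Lemma 1 therefore gives, for fixed $z$,
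$$\|S_\tau\|_{\rm op}\lesssim\epsilon^{1-\eta},\qquad \Big(\sum_y|S_\tau(x,y)|^2\Big)^{1/2}\lesssim\epsilon^{1-\eta}r^{-3/2},\qquad \|S_\tau(\cdot,\cdot+z)\|_p\lesssim\epsilon r^{-3}. \tag{6}$$
Thus $\sigma_\tau(x)\lesssim\min(\epsilon^{2-\eta}r^{-3/2},\epsilon r^{-5/2})$. Integrating over $\tau$,
$$\|\omega_\tau\|_\infty\lesssim\epsilon^{1.4}. \tag{7}$$

Next we fix a gauge. Cover the torus by finitely many cubes of side $L/2$. Let $\psi$ run over a partition of unity, smooth on the scale $L$ and supported well inside the cubes. In each cube transform to the axial gauge of $V_{\tau_*}$ based at a corner $y_0$. We call this the cooled gauge and mark it by a tilde.

Write $\tilde V_\tau=e^{A_\tau}$, $A=A_0$ and $\hat A=A/\epsilon$. At depth $\tau_*$ the links are products of $O(L)$ plaquettes, so $|A_{\tau_*}|\lesssim\beta^{-1}$ and $|\partial A_{\tau_*}|\lesssim\beta^{-2}$. Integrating the cooling equation backwards gives
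$$\|A_\tau\|_p\lesssim\epsilon r^{-1/2},\qquad |A_\tau|\lesssim r^{-1}(r/\beta)^\gamma,\qquad|\partial A_\tau|\lesssim r^{-2}. \tag{8}$$
In particular $|A|\lesssim\epsilon^{1-\eta}$. For fixed $\tau$ it follows that $A_\tau=e^{-\tau d^*d}A+o(\epsilon)$ on the support of $\psi$.

Differentiating the axial Wilson lines and using (3), we find for a covariant field $f$
$$\partial_t\tilde f=\widetilde{\mathcal Lf}+[\phi-\tilde\omega_{\tau_*}(y_0),\tilde f],\qquad\phi=\tilde\omega_{\tau_*}+\Theta . \tag{9}$$
Here $\Theta$ is the sum of $\tilde{\mathcal E}_{\tau_*}$ along the axial path, so $|\partial^k\Theta|\lesssim\beta^{-1-k}$ for $k\le2$. By (7), $|\phi|\lesssim\epsilon^{1.4}$. Consequently, in the cooled gauge,
$$\partial_t\hat A=\hat E+o(1),\qquad\partial_t\hat E=-d^*d\hat A+o(1). \tag{10}$$

We can now express $\dot N$ through a smooth test field.

**Lemma 2.** *Let $s=\delta\beta^2<\tau_*$. There are a covariant field $w(U)$ and a constant $c\lesssim1$ such that*
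$$\|w\|_\infty\lesssim1,\qquad|\dot N-c\beta(E,w)|\lesssim(\delta^{\gamma/2}+o(1))/\beta,$$
*with constants independent of $\delta$. Moreover $\dot w=-[\omega_s,w]+v$. For $k\le2$, with constants depending on $\delta$ and derivatives built from $V_s$,*
$$\|\nabla^kw\|_\infty\lesssim\beta^{-k},\qquad\|\nabla^kv\|_\infty\lesssim\beta^{-1-k}.$$

*Proof.* We use only the following properties of $\zeta$, where $\delta_{\mathcal E}$ is the variation under $\delta V=\mathcal EV$:
$$|\nabla^k\zeta|\lesssim\beta^{-2-k},\qquad|\nabla^k\delta_{\mathcal E}\zeta|\lesssim\beta^{-3-k},\qquad|D^*\zeta|\lesssim\beta^{-4}. \tag{11}$$
The first two follow from Lemma 1. The third holds because the linearized $\zeta$ has zero divergence, so that $D^*\zeta=O(F^2)$.

Put $h_\tau=\beta^2W(\tau_*,\tau)^T\zeta$ and $c=L^3/(2\pi^2\beta^3)$. By (3), (7) and (11), $\dot N=c\beta(E,h_0)+o(1/\beta)$.

The field $h$ solves $-\partial_\tau h=(\Delta+\mathcal R^T)h$. The Kato bound gives $\|h\|_\infty\lesssim1$. Induction in the backward version of (5) then gives $\|\nabla^kh_\tau\|_\infty\lesssim r^{-k}(r/\beta)^\gamma$ for $k\ge1$. Hence $\|\partial_\tau h\|_\infty\lesssim r^{-2}(r/\beta)^\gamma$, and $\|h_0-h_s\|_\infty\lesssim\delta^{\gamma/2}$. Take $w=h_s$. The Gaussian variable $\beta(E,h_0-w)$ has size $\lesssim\beta\epsilon L^{-3/2}\delta^{\gamma/2}$, as required.

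By gauge covariance, $v_\tau=\dot h_\tau+[\omega_\tau,h_\tau]$ solves
$$-\partial_\tau v=(\Delta+\mathcal R^T)v+\delta_{\mathcal E}(\Delta+\mathcal R^T)\,h-[\sigma,h],\qquad v_{\tau_*}=\beta^2\delta_{\mathcal E}\zeta .$$
The sources have the forms $\mathcal E\nabla h$, $(\nabla\mathcal E)h$ and $F\mathcal Eh$. For $\tau\ge s$ their $k$th derivatives are $\lesssim\beta^{-3-k}$. The same induction bounds $v=v_s$. ∎

## 4 The hard modes at equal times

A *local field* is a covariant polynomial in finitely many $E$ and $F$ transported to a site. Its degree is the lowest degree of its monomials. The derivative $\mathcal L$ maps local fields to local fields, does not lower the degree, and reverses parity under $E\to-E$.

Let $\nabla_{\hat E}$ be the gradient in the variables $\hat E$. The Gaussian Poincaré inequality reads
$${\rm Var}(f\,|\,U)\le\langle|P\nabla_{\hat E}f|^2\,|\,U\rangle . \tag{12}$$
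If $f$ is odd in $E$, its conditional mean vanishes, and (12) bounds $f$ itself. All our functions are polynomials in $E$, so their higher conditional moments are controlled by the second.

To measure soft components, put $\Pi_r=(1-r^2\Delta_0)^{-1}$ and
$$\|f\|_{(r)}=\sum_\psi\|\Pi_r\psi\tilde f\|_2,\qquad[\![f]\!]_r=\langle1_{\mathcal A_K}\|f\|_{(r)}^2\rangle^{1/2}.$$
These norms decrease with $r$. By duality and (8),
$$|(f,u)|\lesssim\|f\|_{(r)}\sum_{k\le2}r^k\|\nabla^ku\|_2, \tag{13}$$
where $\nabla$ is built from links cooled to a radius $\gtrsim r$. Likewise, multiplication by $u$ is bounded in $\|\cdot\|_{(r)}$ by $C\sum_{k\le2}r^k\|\partial^k\tilde u\|_\infty$.

The squared kernel of $\Pi_r$ sums to $O(r^{-3})$. For an odd $Z$ of finite range in $\hat E$, (12) therefore gives
$$|(Z,u(U))|\lesssim\epsilon^3\|u\|_\infty\|\nabla_{\hat E}Z\|_2,\qquad\|Z\|_{(r)}\lesssim r^{-3/2}\|\nabla_{\hat E}Z\|_2 . \tag{14}$$
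Without the parity condition, (14) holds for $Z-\langle Z|U\rangle$.

We need the form of $P$ near the diagonal. With $G=\int_0^{L^2}e^{t\Delta}dt$, the spectral theorem gives
$$P=1-DGD^*-\Xi,\qquad\Xi\ge0,\qquad{\rm tr}\,\Xi\le{\rm tr}\,e^{L^2\Delta}\lesssim1 . \tag{15}$$
Kato's inequality bounds the kernel of $e^{t\Delta}$ by $C(1+t)^{-3/2}$ for $t\le L^2$. At fixed $t$ this kernel tends to the flat one in the cooled gauge, by (8). So at fixed separation $G$ tends uniformly to the free Green function on $\mathbb Z^3$. Then $P+\Xi$ tends to the free transverse projector $P_0$.

We also need a cutoff $\chi$, a Lipschitz function of $M_p$ equal to 1 for $M_p\le K$ and to 0 for $M_p\ge2K$. Almost everywhere the gradient of $M_p$ is that of a maximizing $m_{\tau,k}$, and the maximizer depends only on $U$. By gauge invariance only $\mathcal E$ contributes to $\dot m_{\tau,k}$. Lemma 1 gives $|\dot m_{\tau,k}|\lesssim r^{-1}$, and hence $|\dot\chi|\lesssim1$.

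Let $\nu$ be the free Gaussian measure on $\mathbb Z^3$. Under $\nu$, $\hat A$ and $\hat E$ are independent, with covariances $P_0/\Omega^2$ and $P_0$, where $\Omega^2=\sum_i4\sin^2(k_i/2)$. It is invariant under the free evolution $\mathcal L_0A=E$, $\mathcal L_0E=-d^*dA$.

**Lemma 3.** *Let $q(\hat A,\hat E)$ be a polynomial of finite range and degree at most four, and let $\psi$ be smooth on the scale $L$ and supported well inside a cube. Then $(\psi,q)-\nu(q)(\psi,1)\to0$ in mean square on $\mathcal A_K$.*

*Proof.* By (14) and (15), the $\hat E$ may be Wick-contracted with $P_0$, with error $o(1)$. It remains to treat polynomials in $\hat A$.

Let $q(\hat A)$ have degree at most three. For one component of $\hat E$, put
$$f=(\psi,q\hat E),\qquad z=(\psi,\mathcal L_0(q\hat E)).$$
By (14) and (10), $f=o(1)$, $\dot f=z+o(1)$ and $\dot z\lesssim1$. Stationarity of $\langle\chi^2fz\rangle$ then gives $\langle\chi^2z^2\rangle\to0$. The conditional mean of $z$ yields the Schwinger–Dyson relation
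$$\big(\psi,\;q\,d^*d\hat A(x)\big)=\Big(\psi,\sum_y\frac{\partial q}{\partial\hat A(y)}P_0(y,x)\Big)+o(1).$$
For fixed $\tau$,
$$\hat A=d^*d\int_0^\tau e^{-sd^*d}\hat A\,ds+A_\tau/\epsilon+o(1),$$
and $\|A_\tau/\epsilon\|_p\lesssim\tau^{-1/4}$ by (8). Insert this in $(\psi,q\hat A)$ and use the Schwinger–Dyson relation. Letting $\beta\to\infty$ and then $\tau\to\infty$, we obtain Wick's recursion with covariance $P_0/\Omega^2$. ∎

In particular, if $q$ is a finite sum of vector products $\hat A\times\hat A$, then
$$[\![q]\!]_r\to0\qquad(r,\beta\to\infty). \tag{16}$$
Indeed, at fixed $r$ the limit is bounded by a multiple of $\nu(|\Pi_rq|^2)^{1/2}$. This tends to zero with $1/r$, because $q$ is centered and its spectral measure has no atom.

## 5 The color current of the hard modes

Put $X=\mathcal CE$ and define
$$Y_i=\sum_{j<k}X_{jk}\times T_iB_{jk},\qquad O_i=2\sum_{j<k}X_{jk}\times T_iX_{jk}-\mathcal LY_i .$$
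The current $O$ is even in $E$. In the free theory $\mathcal L_0B=X$ and $\mathcal L_0X=-dJ$. The quadratic part of $O$ is therefore
$$O^{(2)}_i=X\times T_iX+J\times T_iJ+\text{a lattice divergence}, \tag{17}$$
with components summed. Since $\mathcal L_0J=d^*X$, the lattice sum of $O^{(2)}$ is conserved by $\mathcal L_0$.

**Lemma 4.** *For every $\delta'>0$ there is an odd cubic local field $Y'$, independent of $\beta$, such that $b=\beta(O+\mathcal LY')$ satisfies*
$$\limsup_{\beta\to\infty}\ \epsilon^{-4}\big\langle1_{\mathcal A_K}(\mathcal Lb-8E,w)^2\big\rangle^{1/2}\lesssim\delta' ,$$
*with $w$ as in Lemma 2 and a constant independent of $\delta$.*

For comparison, $(E,w)$ itself is generically of size $\epsilon^4$.

*Proof.* Split $w=\sum\psi w$ and expand in the cooled gauge:
$$\mathcal LO=Z_2+Z_3+\dots$$
Every term is odd in $E$. By (14), the terms of order four and higher contribute $\lesssim\beta\epsilon^3\epsilon^{4-4\eta}=o(\epsilon^4)$. The term $Z_2$ has zero lattice sum, so it is the divergence of a quadratic polynomial. Summation by parts and $|\partial(\psi\tilde w)|\lesssim\beta^{-1}$ bound its contribution by $C\epsilon^5$. We are left with
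$$\epsilon(\hat R,\psi\tilde w),\qquad\hat R=Z_3(\hat A,\hat E)+\mathcal L_0^2Y'(\hat A,\hat E)-8\hat E .$$

Put $\mathcal D(x)=\sum_y\partial\hat R(y)/\partial\hat E(x)$, a quadratic polynomial. The gradient of $\sum\hat R\cdot\psi\tilde w$ is $\mathcal D\psi\tilde w+o(1)$. Because $PD=0$, we may subtract $D(\lambda\psi\tilde w)$ inside (12), for any quadratic polynomial $\lambda$. Lemma 3 then bounds the required limit by
$$C\,\nu\big(|\mathcal D-\partial\lambda|^2\big)^{1/2}. \tag{18}$$

We first show that $\nu(\mathcal D)=0$. The term $\mathcal L_0^2Y'$ contains $E$ only through $dE$, so it does not contribute to this mean. For $Z_3$, let $\delta_1$ shift all $E_{x,j}$ by a constant $\xi$, for one direction $j$. Let $\delta_2$ be the variation $\delta_2U_{x,j}=\xi U_{x,j}$. Then, exactly,
$$\delta_1\mathcal L=\mathcal L\delta_1+\delta_2 .$$
Since $\delta_1O^{(2)}=0$ and $\nu$ is invariant under $\mathcal L_0$, the mean of $\delta_1Z_3$ is that of the quadratic part of $\delta_2O$.

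The gauge transformation generated by $x_j\xi$ converts $\delta_2$ into a color rotation, $\delta\Phi(y)=2y_j\,\xi\times\Phi(y)$ for $\Phi=A,E$. For the component $A_j$, $y_j$ is replaced by $y_j+1$. Consider a bilinear $\Phi\times m\Phi$, where $m(k)$ is a Fourier multiplier and $\Phi$ has covariance $C(k)$. The mean of its variation is
$$-4i\xi\int\frac{d^3k}{(2\pi)^3}\,{\rm tr}\Big[\frac{\partial m}{\partial k_j}\,C\Big].$$
Divergences do not contribute. The extra unit shift contributes a trace containing $[m,C]$, which vanishes here.

In (17), $m=e^{ik_i}\Omega^2P_0$ for $E$ and $m=e^{ik_i}\Omega^4P_0$ for $A$. Use ${\rm tr}P_0=2$ and ${\rm tr}(P_0\partial_jP_0)=0$, where $\partial_j=\partial/\partial k_j$. The total is
$$-8i\xi\int\frac{d^3k}{(2\pi)^3}\Big[\partial_j(e^{ik_i}\Omega^2)+\frac{\partial_j(e^{ik_i}\Omega^4)}{\Omega^2}\Big]=-8i\xi\int\frac{d^3k}{(2\pi)^3}\,2e^{ik_i}\sin k_j=8\,\delta_{ij}\,\xi .$$
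This cancels the contribution of $-8\hat E$.

Thus $\mathcal D$ is a Wick-ordered quadratic field, with absolutely continuous spectral measure. Its longitudinal part can be approximated by $\partial\lambda$. Its transverse part is the Gaussian derivative of the Wick-ordered cubic part of $\hat R$. The norm of this derivative is at most $\sqrt3$ times the $L^2$ norm of the cubic kernel on $k_1+k_2+k_3=0$. The kernel of $Z_3$ is square integrable, since it has at most two factors of $A$ and $\Omega^{-2}$ is integrable.

In the basis of normal modes, $\mathcal L_0^2$ multiplies cubic kernels by $-(\pm\Omega_1\pm\Omega_2\pm\Omega_3)^2$. This function is bounded and nonzero almost everywhere, so $\mathcal L_0^2$ has dense range on the kernels odd in $E$. Odd cubic polynomials in $dE$ and $dA$ give a dense set of such kernels, because $d$ is injective on transverse modes for $k\ne0$. Averaging over color rotations makes the approximating polynomials covariant.

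We can therefore choose $Y'$, and then $\lambda$, to make (18) smaller than $\delta'$. Replacing $dE$ and $dA$ by the transported $X$ and $B$ turns $Y'$ into a local field, and changes only terms of order four and higher. ∎

## 6 Soft components of the current

Lemma 4 is useful only if the soft components of $b$ are small. As $b$ is even in $E$, this does not follow from (14).

**Lemma 5.** *Uniformly for $\epsilon^{-1/4}\le r\lesssim\beta$,*
$$[\![b]\!]_r\lesssim r^{-3/2}+r^{-3/4}\epsilon^{0.7}+o(\epsilon^2).$$

*Proof.* Write $b=2b_E-\mathcal Ly$, with $b_E=\beta X\times T_iX$ and $y=\beta(Y-Y')$. We work in one cube at a time.

*The term $b_E$.* Its fluctuation at fixed $U$ contributes $r^{-3/2}$, by (14). Its conditional mean is the color-antisymmetric part of a near-diagonal element of
$$\mathcal CP\mathcal C^*=\mathcal C\mathcal C^*-(\mathcal CD)G(\mathcal CD)^*-\mathcal C\,\Xi\,\mathcal C^* . \tag{19}$$

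The first term gives a polynomial in $F$ without constant term. It equals a linear combination of $dA$, plus $\epsilon^2q$ with $q$ as in (16), plus $O(\epsilon^{3-3\eta})$. The linear part has norm $\lesssim\epsilon/r\lesssim r^{-3/2}$.

In the second term $\mathcal CD$ is of type $\mathcal R$, and $G$ converges to the free Green function. This term is therefore $\epsilon^2q+o(\epsilon^2)$, with another $q$ as in (16). The third term has bounded lattice sum, so its norm is $\lesssim L^{-3/2}$. Hence $[\![b_E]\!]_r\lesssim r^{-3/2}+o(\epsilon^2)$.

*The term $\mathcal Ly$.* Put $f=\Pi_r\psi\tilde y$ and $z=\Pi_r\psi\widetilde{\mathcal Ly}$. The constant rotation in (9) drops out of $(f,z)$. Stationarity of $\langle\chi^2(f,z)\rangle$ gives
$$\langle\chi^2\|z\|_2^2\rangle=-\big\langle\chi^2(\Pi_r\psi[\phi,\tilde y],z)\big\rangle-2\langle\chi\dot\chi(f,z)\rangle-\big\langle\chi^2\big(f,\Pi_r\psi(\widetilde{\mathcal L^2y}+[\phi,\widetilde{\mathcal Ly}])\big)\big\rangle .$$
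Both $y$ and $\mathcal L^2y$ are odd, so (14) applies to them. Using $|\dot\chi|\lesssim1$ and $|\phi|\lesssim\epsilon^{1.4}$, we obtain
$$[\![\mathcal Ly]\!]_r\lesssim r^{-3/2}+r^{-3/4}\epsilon^{0.7}+[\![\,[\phi,y]\,]\!]_r , \tag{20}$$
with the last norm taken on $\mathcal A_{2K}$. It remains to bound that norm by $Cr^{-3/2}+o(\epsilon^2)$.

*The term $[\phi,y]$.* The part $\beta Y'$ of $y$ contributes $O(\epsilon^{2.4})$. So we may take $y=(\mathcal C\hat E)\times T_i(B/\epsilon)$. Set $r_0=\epsilon^{-3/4}$ and split
$$\phi=\phi_<+\phi_>,\qquad\phi_<=\int_0^{r_0^2}\tilde\sigma\,d\tau .$$

Section 3 gives $r_0^k\|\partial^k\phi_>\|_\infty\lesssim\epsilon r_0^{-1/2}\log\beta\lesssim\epsilon^{1.3}$ for $k\le2$. Apply the multiplication bound and (14) at the radius $\min(r,r_0)$. The contribution of $\phi_>$ is then $\lesssim\epsilon^{1.3}(r^{-3/2}+\epsilon^{9/8})$, which suffices.

By (6), the map $\hat E\mapsto\phi_<$ has operator norm $\lesssim\epsilon^{2-\eta}r_0^2\lesssim1$. So (12) bounds the fluctuation of $[\phi_<,y]$ at fixed $U$ by $Cr^{-3/2}$. Its conditional mean is bilinear in $T_iB/\epsilon$ and
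$$\epsilon\int_0^{r_0^2}(S_\tau P\mathcal C^*)(x,x)\,d\tau . \tag{21}$$

We may replace $P$ by 1 in (21). Indeed, by (19) the columns of $(1-P)\mathcal C^*$ have $\ell^2$ norms whose root mean square over $x$ is $\lesssim\epsilon^{1-\eta}$. The row bound in (6) then bounds the error in the conditional mean by $\epsilon^{3-3\eta}r_0^{1/2}=o(\epsilon^2)$.

After this replacement, the last bound in (6) shows that depths $\tau>\tau'$ contribute $\lesssim\epsilon^2\tau'^{-1/2}$. For $\tau\le\tau'$, with $\tau'$ fixed, the propagators in Duhamel's formula tend to the flat heat kernel, and $J_s=d^*d\,e^{-sd^*d}A+o(\epsilon)$. Thus $S_\tau(x,\cdot)/\epsilon$ is, up to $o(1)$, a fixed summable linear combination of the $\hat A$ near $x$.

The conditional mean is therefore approximated, within an arbitrarily small multiple of $\epsilon^2$, by $\epsilon^2q$. Here $q$ is quadratic in $\hat A$ and covariant under color rotations, so it is a sum of vector products. Equation (16) completes the proof. ∎

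## 7 The rate in the continuum limit

*Proof of Theorem 1.* Fix $\delta$ and $\delta'$, and define
$$\mathcal G=\frac{c\beta}8(b,w),\qquad R=\dot N-\dot{\mathcal G}.$$
By (13) and Lemma 5 at $r=L$, $(b,w)=o(\epsilon^2)$. Hence $\langle1_{\mathcal A_K}\mathcal G^2\rangle\to0$. Moreover
$$\frac{d}{dt}(b,w)=(\mathcal Lb,w)+(b,v)-(b,[\omega_s,w]). \tag{22}$$
The first term is controlled by Lemma 4. The second has mean absolute value $o(\epsilon^4)$, by (13) and Lemmas 2 and 5.

The third term is odd in $E$, so (12) applies. The derivative acting on $b$ gives $\epsilon^3\|\omega_s\|_\infty\lesssim\epsilon^{4.4}$. The derivative acting on $\omega_s$ gives at most
$$C\epsilon^4\int_0^s\|PS_\tau^T[w,b]\|_2\,d\tau .$$
By (6), the range $\tau\le\epsilon^{-1/2}$ contributes $O(\epsilon^{1/2-\eta})$ to this integral. For larger $\tau$, Lemma 1 gives $\|\nabla^k\sigma_\tau\|_2\lesssim r^{-1-k}\|E\|_2$ on $\ker D^*$. By (13) and duality the integrand is then $\lesssim r^{-1}\|b\|_{(r)}$. Since $d\tau=2r\,dr$, Lemma 5 bounds the root mean square of this part of the integral by
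$$C\int_{\epsilon^{-1/4}}^{C\beta}[\![b]\!]_r\,dr\lesssim\epsilon^{1/8}+\epsilon^{0.2}+o(1).$$
So the third term of (22) is also $o(\epsilon^4)$. As $\beta\epsilon^4=1/\beta$, Lemmas 2 and 4 now give
$$\limsup_{\beta\to\infty}\beta\,\langle1_{\mathcal A_K}|R|\rangle\lesssim\delta^{\gamma/2}+\delta' . \tag{23}$$

On any time interval, $\mathcal G$ changes by at most $\frac14+\int|\dot{\mathcal G}|\,1_{|\mathcal G|>1/8}\,dt$. Summing over the intervals counted by $n_K$, we find
$$\tfrac14\,n_K(t)\le\int_0^t1_{\mathcal A_K}\big(|\dot N|\,1_{|\mathcal G|>1/8}+2|R|\big)\,dt' .$$
Lemma 2 gives $|\dot N|\lesssim1/\beta$ in mean square on $\mathcal A_K$. Stationarity, the Cauchy–Schwarz inequality and (23) yield, uniformly in $t$,
$$\beta\,\langle n_K(t)\rangle/t\lesssim\delta^{\gamma/2}+\delta'+o(1).$$
Since $\delta$ and $\delta'$ are arbitrary, $\kappa_K\to0$. Any other threshold is treated in the same way. ∎

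*Proof of Theorem 2.* Since $M_p\le M_{2p}$, the initial configuration lies in $\mathcal A_K$ with probability arbitrarily close to one for large $K$. By Theorem 1 it suffices to show that such a trajectory is unlikely to reach $M_p=3K$ before time $t_0\beta$. Write $M_p=\max(M',M'')$, where $M'$ covers the depths $\tau\le\delta\beta^2$ and $M''$ the others.

The derivative of $\|f\|_p$ is a pairing of $\dot f$ with a field of $L^2$ norm at most $(\|f\|_{2p}/\|f\|_p)^{p-1}$. The map from $E$ to $\delta_{\mathcal E}\nabla^kF_\tau$ has operator norm $\lesssim r^{-1-k}$. Therefore, on $\mathcal A_{3K}$ and where $m_{\tau,k}\ge1$,
$$|\dot m_{\tau,k}|\lesssim r^{1/2}L^{-3/2}M_{2p}^{\,p-1}.$$
By stationarity and the hypothesis, the expected total variation of $\max(M',K)$ before the exit from $\mathcal A_{3K}$ is $\lesssim t_0\delta^{1/4}$. For small $\delta$, $M'$ thus stays below $2K$ with probability close to one.

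By Lemma 1, on $\mathcal A_{3K}$ the quantity $M''$ is within $K/2$ of the maximum of finitely many $m_{\tau,k}$, at depths that are fixed multiples of $\beta^2$. The time derivative of each $m_{\tau,k}^{\,p}$ has the form (1) at its own depth. The corresponding $\zeta$ obeys (11), by Lemma 1 and gauge invariance. Only (11) was used in proving Theorem 1, so that theorem applies to each $m_{\tau,k}^{\,p}$.

These quantities therefore change by $o(1)$ in probability before the exit, and $M''$ stays below $2K$ as well. The exit probability can thus be made arbitrarily small. ∎

## 8 Discussion

We return to the three possibilities of [1].

1. *The rate vanishes in every volume.* Theorem 1 proves this for transitions through regular configurations. Given the equal-time bound, Theorem 2 shows that the continuum limit of $N(t)$ is constant.
2. *The rate is finite in every volume.* It was suggested in [1] that barrier configurations smaller than the box might escape damping and leave a small continuum rate. Since $K$ is arbitrary, no barrier that stays regular in the limit can do so.
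3. *The rate is finite only in large volumes.* Both theorems hold for every fixed $L/\beta$, so no such change of behavior occurs for the transitions they cover.

The hypothesis of Theorem 2 involves no time evolution. It says that the cooled field strength in the static three-dimensional theory has the size that super-renormalizability leads one to expect. We have not proved it for the Gauss-constrained ensemble, and without it Theorem 1 says nothing about irregular configurations.

The law $\kappa\propto a\ln(1/a)$ of the effective theory [5–7] is more precise than our result and remains unproved. We have kept the physical volume and cooling radius fixed, so the theorems do not cover an uncooled charge or a cooling depth fixed in lattice units. The Higgs field has not been included.
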